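\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\heat}{\mathsf{h}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title{One can hear the smoothness of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a finite Borel measure on a closed surface $\Sigma$ with a conformal structure. We prove that if $(\Sigma,\mu)$ has the same spectrum and the same area as a smooth closed surface $\Sigma'$, then $\chi(\Sigma')\geq\chi(\Sigma)$, with equality exactly when $\mu$ is the area measure of a smooth conformal metric. In particular, a uniformly elliptic measurable metric that is isospectral to a smooth metric on the same surface is smooth in isothermal coordinates.
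\end{abstract}

\tableofcontents

\section{Introduction}
\subsection*{General overview}
The heat trace of a smooth closed surface $(\Sigma,g)$ has the short-time expansion \cite{MS}
\begin{equation}\label{eq:MS}
\Tr e^{t\Delta_g}\sim\frac{{\rm Area}(\Sigma,g)}{4\pi t}+\frac{\chi(\Sigma)}{6}+\sum_{j\geq1}c_jt^j.
\end{equation}
The spectrum itself makes sense for much rougher objects. In dimension two the Dirichlet integral is conformally invariant, so a conformal class and a measure are enough to define eigenvalues \cite{Kok}. This leads to a variant of Kac's question \cite{Kac}: can a singular surface have the spectrum of a smooth one?
\medskip

The answers known to us concern singularities of a prescribed shape, whose contribution to the heat trace can be computed. Lu--Rowlett \cite{LR} proved that the corners of a piecewise smooth, simply connected planar domain can be heard. Two-dimensional orbifolds were studied by Dryden--Gordon--Greenwald--Webb \cite{DGGW}, and spheres with finitely many cone points by Suleymanova \cite{Sul}. In the opposite direction, a cone point of a surface with boundary can be inaudible \cite{BW}.
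\medskip

Singularities of arbitrary shape have been treated when they occur in a lower-order term. Smith--Zworski \cite{SZ} and Smith \cite{Smi} showed that the heat trace of $-\Delta+V$ determines the Sobolev regularity of a bounded potential $V$. For metrics, Osgood--Phillips--Sarnak \cite{OPS} bounded all Sobolev norms of the conformal factor by spectral data. They start from a smooth metric, because Polyakov's formula for the determinant and the formulas for the $c_j$ involve its derivatives. Park--Pfeffer--Sheffield \cite{PPS} extended Polyakov's formula to Lipschitz conformal factors by means of Brownian loops.

In this paper we answer the question for closed surfaces of a given topological type, with no assumption on the nature of the singularities.

\subsection*{Statement of results}
Let $\Sigma$ be a closed connected surface, not necessarily orientable, with a conformal class. We represent the class by a metric $g_0$ of constant curvature $K_0$, with area measure $\dd x$. For a finite Borel measure $\mu\neq0$ on $\Sigma$ and $k\geq0$, we set
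\[
\lambda_k(\mu):=\inf_E\sup_{u\in E\setminus\{0\}}\frac{\int|\nabla u|^2\,\dd x}{\int u^2\,\dd\mu},\qquad
\Theta_\mu(t):=\sum_{k\geq0}e^{-t\lambda_k(\mu)},
\]
where $E$ ranges over the $(k+1)$-dimensional subspaces of $C^\infty(\Sigma)$ that inject into $L^2(\mu)$. We call $\mu$ \emph{smooth} if $\mu=e^\varphi\dd x$ with $\varphi\in C^\infty(\Sigma)$; the $\lambda_k(\mu)$ are then the Laplace eigenvalues of $e^\varphi g_0$. We say that $\mu$ has \emph{finite entropy} if $\mu=\rho\,\dd x$ with $\int\rho\log(1+\rho)\,\dd x<\infty$.

\begin{thm}\label{main1}
Suppose that $(\lambda_k(\mu))_{k\geq 0}$ is the Laplace spectrum of a smooth closed connected surface $(\Sigma',g')$. Suppose also that either $\mu(\Sigma)={\rm Area}(\Sigma',g')$ or $\mu$ has finite entropy. Then
\[
\chi(\Sigma')\geq\chi(\Sigma),
\]
and equality holds if and only if $\mu$ is smooth.
\end{thm}

If $\Sigma$ is a sphere, equality is automatic, so $\mu$ is smooth whatever $\Sigma'$ is. The theorem also applies to metrics whose conformal class is only measurable.

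\begin{thm}\label{main2}
Let $g$ be a measurable metric on $\Sigma$, bounded above and below by positive multiples of a smooth one. If $g$ is isospectral to a smooth closed connected surface $\Sigma'$ with $\chi(\Sigma')\leq\chi(\Sigma)$, then $g$ is smooth in its isothermal coordinates.
\end{thm}

Both results follow from a statement about the short-time behaviour of $\Theta_\mu$.

\begin{thm}\label{main3}
Suppose that $\lambda_1(\mu)>0$ and that, for some $A>0$, $c_0\in\mathbb R$ and $\delta\in(0,1]$,
\begin{equation}\label{eq:hyp}
\Theta_\mu(t)=\frac{A}{4\pi t}+c_0+O(t^\delta)\quad\text{ as }t\searrow0.
\end{equation}
Suppose also that either $\mu(\Sigma)=A$ or $\mu$ has finite entropy. Then $c_0\geq\chi(\Sigma)/6$. If $c_0=\chi(\Sigma)/6$, then:
\begin{itemize}
\item[\rm i)] $\mu=e^\varphi\dd x$ with $\varphi\in H^1(\Sigma)$;
\item[\rm ii)] if $\delta=1$, then $\varphi\in H^2(\Sigma)$;
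\item[\rm iii)] if $\Theta_\mu$ has a complete expansion in integer powers of $t$, then $\varphi\in C^\infty(\Sigma)$.
\end{itemize}
\end{thm}

Neither the hypothesis on the mass nor the one on $c_0$ can be dropped, see Remark \ref{rem:sharp}. We do not decide whether the inequality in Theorem \ref{main1} can be strict. The same remark shows that heat asymptotics alone cannot rule this out.

\subsection*{Strategy of the proof}
We write the regularized determinant of $-\Delta+\kappa\rho$ as an integral over Brownian loops, and subtract the value obtained by freezing $\rho$ on each loop. What remains is a Jensen gap $\JJ(\kappa\rho)\geq0$, the same one that appears in the path integral proof of the Golden--Thompson inequality \cite{Sym}. A related comparison is used in \cite{PPS}. The gap is defined without differentiating $\rho$, and the spectrum determines its asymptotics as $\kappa\to\infty$.

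Concavity of the determinant first shows that $\mu$ has finite entropy (Lemma \ref{lem:ac}). Next, the gap dominates a nonlocal heat kernel energy of Bourgain--Brezis--Mironescu type \cite{BBM}. This gives the inequality for $c_0$ and, in the equality case, $\varphi\in H^1$ (Lemma \ref{lem:H1}).

The main difficulty is to go from $H^1$ to $H^2$. The space $H^1$ is critical, $\varphi$ may be unbounded, and so the natural length scale $(\kappa\rho)^{-1/2}$ varies from point to point. We fix the duration $s$ of the loops and replace the exponential by $(1+v)^{-2}$. The gap then becomes, to leading order, a quadratic form in $u=(1+s\kappa\rho)^{-1}$. It differs from a multiple of the Dirichlet energy of $u$ by a positive Fourier multiplier, which absorbs all the nonlinear errors (Lemma \ref{lem:key}).

After this step $\rho$ is positive and H\"older continuous, and a bootstrap gives smoothness (Lemma \ref{lem:boot}). As in \cite{SZ}, the bootstrap rests on the sign of a quadratic term.

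\section{Preliminaries}
Distances $d$, gradients and the norms $\|\cdot\|_q$ refer to $g_0$, and $\chi:=\chi(\Sigma)$. We write $X\lesssim Y$ for $X\leq CY$. The constants $C,c>0$ may change from line to line. They may depend on $g_0$, on fixed measures and densities, and on exponents, but never on $s,t,\kappa,a$ or on the point $x$.

\subsection{Heat kernel and Brownian loops}
Let $0=\omega_0<\omega_1\leq\dots$ be the eigenvalues of $-\Delta$, and let $\hat u_j$ be the Fourier coefficients of $u$. Let $\heat_s=e^{s\Delta}$, with kernel $p_s$. Fix $r_0$ smaller than the injectivity radius. We use the following classical facts \cite{BGV,Hsu,Kan}, for $s$ in a bounded interval and $d=d(x,y)$:
\begin{gather}
s^{-1}e^{-d^2/3s}\lesssim p_s(x,y),\qquad|\nabla^k_xp_s(x,y)|\lesssim s^{-1-k/2}e^{-d^2/5s}\quad(k\geq0),\label{eq:gauss}\\
p_s(x,y)=(4\pi s)^{-1}e^{-d^2/4s}\big(1+O(s+d^2)\big)\quad\text{ if }d\leq r_0,\label{eq:param}
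\end{gather}
and $|\nabla\heat_su|\leq e^{-K_0s}\heat_s|\nabla u|$. Moreover, for a smooth complex potential $q$, the diagonal of the kernel of $e^{s(\Delta+q)}$ has a complete expansion in integer powers of $s$, uniformly in $x$ and for $q$ in bounded subsets of $C^\infty$. For $q=0$ it begins with $\frac1{4\pi s}+\frac{K_0}{12\pi}$.

Let $\PP_{s,x}$ be the Brownian bridge measure on loops of duration $s$ based at $x$, with total mass $p_s(x,x)$. We parametrize loops $\gamma$ by $[0,1]$ and set
\[
\PP_s:=\int\PP_{s,x}\,\dd x,\qquad\av f:=\int_0^1f(\gamma_\theta)\,\dd\theta,\qquad k_s:=\int_0^1p_{\theta s}\,p_{(1-\theta)s}\,\dd\theta.
\]
The measure $\PP_s$ is invariant under rotations of the parameter, so
\[
\int\av f\,\dd\PP_s=\int p_s(x,x)f(x)\,\dd x,\qquad\int\av f^2\,\dd\PP_s=\iint k_s(x,y)f(x)f(y)\,\dd x\,\dd y.
\]
We also have $\PP_{s,x}(\diam\gamma\geq r)\lesssim s^{-1}e^{-cr^2/s}$, whence $\int(\diam\gamma)^m\dd\PP_{s,x}\lesssim s^{m/2-1}$. By the Feynman--Kac formula, the kernel of $e^{s(\Delta-V)}$ at $(x,x)$ is $\int e^{-s\av V}\dd\PP_{s,x}$ for smooth $V$, and its trace is $\int e^{-s\av V}\dd\PP_s$ for bounded $V$.

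For a convex function $F$ we define the \emph{Jensen gap}
\[
J^F_s(v):=\int\big(\av{F(v)}-F(\av v)\big)\,\dd\PP_s\geq0.
\]
We omit $F$ when $F(v)=e^{-v}$, and we write $Q_s(u)$ for $J^F_s(u)$ when $F(u)=u^2$. Finally, we set
\[
E_s(u):=\sum_j\min\{\omega_j,s^{-1}\}\,|\hat u_j|^2,\qquad T_s(u):=\sum_j\omega_j\min\{1,s\omega_j\}\,|\hat u_j|^2.
\]

\begin{lem}\label{lem:quad}
Let $s\leq1$, $f\in L^2$ and $u\in H^1$. Then:
\begin{itemize}
\item[\rm i)] $Q_s(f)\geq cE_s(f)$.
\item[\rm ii)] $4\pi s\int\av f^2\,\dd\PP_s=\int_0^1(f,\heat_{\theta(1-\theta)s}f)\,\dd\theta+O(s\|f\|_2^2)$.
\item[\rm iii)] $cT_s(u)-Cs\|\nabla u\|_2^2\leq\frac1{24\pi}\|\nabla u\|_2^2-Q_s(u)\leq CT_s(u)+Cs\|\nabla u\|_2^2$.
\end{itemize}
\end{lem}
\begin{proof}
We have $Q_s(f)=\frac12\iint k_s(x,y)(f(x)-f(y))^2$. The same expression with $p_\tau$ in place of $k_s$ equals $(f,(1-\heat_\tau)f)$. Restricting to $\theta\in[\frac13,\frac23]$ and using \eqref{eq:gauss}, we get $k_s\geq cs^{-1}p_{s/8}$, which proves i).

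Let $\tau=\theta(1-\theta)s$, so that $\frac1{\theta s}+\frac1{(1-\theta)s}=\frac1\tau$. By \eqref{eq:param} for $d\leq r_0$, and by \eqref{eq:gauss} otherwise,
\[
|4\pi s\,p_{\theta s}\,p_{(1-\theta)s}-p_\tau|\lesssim s\,\tau^{-1}e^{-d^2/8\tau}\lesssim s\,p_{3\tau}.
\]
This gives ii), and also
\[
Q_s(u)=\frac1{4\pi s}\sum_j|\hat u_j|^2\int_0^1\big(1-e^{-\theta(1-\theta)s\omega_j}\big)\,\dd\theta+O(s\|\nabla u\|_2^2).
\]
Since $\frac z6-\int_0^1(1-e^{-\theta(1-\theta)z})\,\dd\theta$ is comparable to $\min\{z,z^2\}$, iii) follows.
\end{proof}

\subsection{Weighted Sobolev inequalities}
Given $s\leq1$ and $x\in\Sigma$, let $m_x(y):=e^{-d(x,y)/\sqrt s}$ and let $f_x$ be the mean of $f$ on $B(x,\sqrt s)$. We denote by $\|\cdot\|_{q,x}$ the $L^q$ norm for the measure $s^{-1}e^{-d(x,y)^2/5s}\,\dd y$, whose mass is comparable to $1$.

\begin{lem}\label{lem:sob}
Let $1\leq q<\infty$. If $f\in H^1$ and $\|\nabla f\|_2\leq M$, then
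\begin{equation}\label{eq:sob}
\|f-f_x\|_{q,x}^2\leq C(q)\int m_x|\nabla f|^2,\qquad\big\|e^{|f-f_x|}\big\|_{q,x}\leq C(q,M).
\end{equation}
Moreover, every Borel function $f$ satisfies
\begin{equation}\label{eq:dens}
\heat_s(|f|^q)(x)+s\int\av{|f|^q}\,\dd\PP_{s,x}\lesssim\|f\|_{2q,x}^q.
\end{equation}
\end{lem}
\begin{proof}
Apply the Sobolev--Poincar\'e and Trudinger inequalities on the balls $B(x,R\sqrt s)$ with $R=2^k$. The mean of $f$ on such a ball differs from $f_x$ by $O((k+1)M)$. The resulting constants are at most $R^Ce^R$, so they are summable against the Gaussian weight. This proves \eqref{eq:sob}.

By \eqref{eq:gauss}, both $p_s(x,y)$ and $sk_s(x,y)$ are bounded by $Cs^{-1}(1+\log_+(\sqrt s/d))e^{-d^2/5s}$. Hence \eqref{eq:dens} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The regularized determinant}
Let $G:=(1-\Delta)^{-1}$, which is Hilbert--Schmidt. We call a finite measure $V\neq0$ \emph{admissible} if the form $f\mapsto\int|G^{1/2}f|^2\,\dd V$ on $C^\infty$ defines a Hilbert--Schmidt operator $K_V$ on $L^2$. Bounded densities are admissible. Put $A_V:=K_V-G$. The operator $1+A_V=G^{1/2}(-\Delta+V)G^{1/2}$ is positive, Fredholm and injective, hence invertible. We define
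\[
W(V):=\Tr\big[\log(1+A_V)-A_V\big].
\]
The function $A\mapsto\Tr[\log(1+A)-A]$ is smooth on the set of self-adjoint Hilbert--Schmidt operators with $1+A$ positive and invertible \cite{Sim}. Its first and second derivatives in the direction $B$ are $\Tr[((1+A)^{-1}-1)B]$ and $-\Tr[((1+A)^{-1}B)^2]$. In particular it is concave.

\begin{prop}\label{prop:det}
{\rm i)} If $0<\lambda_1(\mu)<\infty$ and $\sum_{k\geq1}\lambda_k(\mu)^{-2}<\infty$, then $\mu$ is admissible and
\[
\frac{\dd^2}{\dd\kappa^2}W(\kappa\mu)=-\sum_{k\geq0}(\lambda_k(\mu)+\kappa)^{-2}=-\int_0^\infty te^{-\kappa t}\Theta_\mu(t)\,\dd t.
\]
{\rm ii)} If $V$ is admissible and $U$ is a smooth positive function, then
\[
W(V)\leq W(U)+\int\Gamma_U\,\dd(V-U\dd x),\qquad\Gamma_U(x):=\int_0^\infty\!\!\int\big(e^{-s\av U}-e^{-s}\big)\,\dd\PP_{s,x}\,\dd s.
\]
{\rm iii)} If $V$ is admissible and has finite entropy, then
\begin{equation}\label{eq:dec}
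W(V)=\int\ell(x,V(x))\,\dd x+\JJ(V)-\LL(V),
\end{equation}
where all terms are finite and
\begin{gather*}
\JJ(V):=\int_0^1J_s(sV)\,\frac{\dd s}s,\qquad\LL(V):=\int_1^\infty\!\!\int e^{-s\av V}\,\dd\PP_s\,\frac{\dd s}s,\\
\ell(x,v):=\int_0^\infty p_s(x,x)\big[e^{-s}-\mathbf 1_{s\leq1}e^{-sv}-s(v-1)e^{-s}\big]\,\frac{\dd s}s.
\end{gather*}
\end{prop}
\begin{proof}
i) Let $m$ be the $\mu$-mean of $u\in C^\infty$ and let $\Var(u):=\int(u-m)^2\dd\mu$. Testing with $E={\rm span}\{1,u\}$ gives $\lambda_1\Var(u)\leq\|\nabla u\|_2^2$. Since $\lambda_1<\infty$, there is a smooth $\eta$ with $\Var(\eta)>0$. Writing $m\eta=\eta u-\eta(u-m)$, we find $|m|\lesssim\|u\|_{H^1}$. Hence $K_\mu$ is bounded. Its $k$-th max-min value is at most $1/\lambda_k$, so it is Hilbert--Schmidt. By the same principle, the nonzero eigenvalues of $(1+A_{\kappa\mu})^{-1/2}K_\mu(1+A_{\kappa\mu})^{-1/2}$ are the numbers $(\lambda_k+\kappa)^{-1}$. The formula follows.

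ii) Let $G_U:=(-\Delta+U)^{-1}$. The resolvent identity gives $G_U-G=GBG$, where $B:=(U-1)G_U(U-1)-(U-1)$ is bounded. Therefore $(1+A_U)^{-1}-1=G^{1/2}BG^{1/2}$. Moreover $G^{1/2}K_VG^{1/2}=\int G_x\otimes G_x\,\dd V(x)$, where $x\mapsto G_x:=G(x,\cdot)\in L^2$ is continuous. Thus
\[
\Tr\big[((1+A_U)^{-1}-1)K_V\big]=\int(G_U-G)(x,x)\,\dd V(x)=\int\Gamma_U\,\dd V.
\]
The same holds with $U\dd x$ in place of $V$, and the claim follows by concavity.

iii) The function $b_s(v):=e^{-sv}-e^{-s}+s(v-1)e^{-s}$ is convex and non-negative, and it vanishes at $v=1$. We claim that
\begin{equation}\label{eq:loop}
-W(V)=\int_0^\infty\!\!\int b_s(\av V)\,\dd\PP_s\,\frac{\dd s}s.
\end{equation}
For bounded $V$, consider both sides along $V_z=1+z(V-1)$. They vanish to first order at $z=0$. By the Feynman--Kac formula, both have second derivative $\Tr[((V-1)G_{V_z})^2]$ for $z<1$. Letting $z\nearrow1$ proves \eqref{eq:loop}.

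In general, $K_{V\wedge m}$ increases to $K_V$ as $m\to\infty$, hence converges in Hilbert--Schmidt norm. By Fatou's lemma the right-hand side of \eqref{eq:loop} is finite. Since $b_s(\av{V\wedge m})\leq b_s(\av{V\wedge1})+b_s(\av V)$ for $m\geq1$, dominated convergence gives \eqref{eq:loop}.

Finally, for $s\leq1$ we have $\int b_s(\av V)\,\dd\PP_s=\int p_s(x,x)b_s(V(x))\,\dd x-J_s(sV)$. The first term is integrable against $\dd s/s$ because $V$ has finite entropy. This gives \eqref{eq:dec}.
\end{proof}

We record the asymptotics of $\ell$. Differentiating twice in $v$ shows that $\int_0^\infty b_s(v)s^{-2}\dd s=v\log v-v+1$. Applying Watson's lemma to $p_s(x,x)-\frac1{4\pi s}$, we obtain continuous functions $\alpha,\alpha_j$ on $\Sigma$ such that, uniformly in $x$ and for every $N\geq1$,
\begin{align}
\ell(x,v)&=-\frac{v\log v}{4\pi}+\alpha(x)v+\frac{K_0}{12\pi}\log(1+v)+O(1)&&(v\geq0),\label{eq:l1}\\
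\ell(x,v)&=-\frac{v\log v}{4\pi}+\alpha(x)v+\frac{K_0}{12\pi}\log v+\sum_{j=0}^{N-1}\frac{\alpha_j(x)}{v^j}+O(v^{-N})&&(v>0),\label{eq:l2}\\
\partial_v\ell(x,v)&=-\frac{1+\log v}{4\pi}+\alpha(x)+o(1)&&(v\to\infty).\label{eq:l3}
\end{align}
By the Gauss--Bonnet theorem, $\int\frac{K_0}{12\pi}\,\dd x=\frac\chi6$.

\section{Main part}
\subsection{Auxiliary results}
In this subsection $\mu$ satisfies the hypotheses of Theorem \ref{main3}. By \eqref{eq:hyp} all $\lambda_k(\mu)$ are finite and $\lambda_k(\mu)\geq ck$, so Proposition \ref{prop:det} i) applies. Integrating twice, we find $b,b_0\in\mathbb R$ such that
\begin{equation}\label{eq:Wexp}
W(\kappa\mu)=-\frac A{4\pi}\kappa\log\kappa+b\kappa+c_0\log\kappa+b_0+O(\kappa^{-\delta})\quad\text{ as }\kappa\to\infty.
\end{equation}
If $\Theta_\mu$ has a complete expansion in integer powers of $t$, the remainder has a complete expansion in positive integer powers of $1/\kappa$.

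\begin{lem}\label{lem:ac}
The measure $\mu=\rho\,\dd x$ has finite entropy and mass $A$. Moreover, for $\kappa\geq1$,
\begin{equation}\label{eq:Jlog}
\JJ(\kappa\rho)=\Big(c_0-\frac\chi6\Big)\log\kappa-\frac{K_0}{12\pi}\int\log(\rho+\kappa^{-1})\,\dd x+O(1).
\end{equation}
\end{lem}
\begin{proof}
Fix a smooth function $f>0$. The Jensen gap of $s\kappa f$ on a loop $\gamma$ is $O((s\kappa)^2e^{-cs\kappa}(\diam\gamma)^2)$, so $\JJ(\kappa f)=O(1)$. On a loop based at $x$ we also have $e^{-s\kappa\av f}-e^{-s\kappa f(x)}=O(s\kappa e^{-cs\kappa}\diam\gamma)$. Hence $\Gamma_{\kappa f}(x)=\partial_v\ell(x,\kappa f(x))+O(\kappa^{-1/2})$. By Proposition \ref{prop:det} ii) and iii), \eqref{eq:l1} and \eqref{eq:l3},
\begin{equation}\label{eq:up}
W(\kappa\mu)\leq-\frac{\mu(\Sigma)}{4\pi}\kappa\log\kappa+\kappa\Big(\int\alpha\,\dd\mu-\frac{H(f)}{4\pi}\Big)+o(\kappa),
\end{equation}
where $H(f):=\int\log f\,\dd\mu+\mu(\Sigma)-\int f\,\dd x$. Comparing with \eqref{eq:Wexp} gives $\mu(\Sigma)\leq A$.

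Whenever $\mu=\rho\,\dd x$ has finite entropy, \eqref{eq:dec} and \eqref{eq:l1} give, for $\kappa\geq1$,
\begin{equation}\label{eq:low}
W(\kappa\mu)=-\frac{\mu(\Sigma)}{4\pi}\kappa\log\kappa+b'\kappa+\frac{K_0}{12\pi}\int\log(1+\kappa\rho)\,\dd x+\JJ(\kappa\rho)+O(1).
\end{equation}
Here $b':=\int\alpha\,\dd\mu-\frac1{4\pi}\int\rho\log\rho\,\dd x$, and we used $0\leq\LL(\kappa\rho)\leq\LL(\rho)$. Since $\JJ\geq0$, this implies $A\leq\mu(\Sigma)$. Thus $A=\mu(\Sigma)$ under either hypothesis.

Now \eqref{eq:Wexp} and \eqref{eq:up} yield $b\leq\int\alpha\,\dd\mu-H(f)/4\pi$ for every $f$. By the dual formula for the entropy, $\sup_fH(f)$ equals $\int\rho\log\rho\,\dd x$ if $\mu=\rho\,\dd x$, and it is infinite if $\mu$ is not absolutely continuous. Hence $\mu$ has finite entropy and $b\leq b'$. On the other hand, \eqref{eq:low} and $\JJ\geq0$ give $b\geq b'$. Subtracting \eqref{eq:Wexp} from \eqref{eq:low} proves \eqref{eq:Jlog}.
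\end{proof}

\begin{lem}\label{lem:H1}
We have $c_0\geq\chi/6$. If equality holds, then $\varphi:=\log\rho\in H^1$ and
\begin{equation}\label{eq:Jexp}
\JJ(\kappa\rho)=j_0+O(\kappa^{-\delta})\quad\text{ as }\kappa\to\infty
\end{equation}
for some $j_0$. If in addition $\Theta_\mu$ has a complete expansion in integer powers of $t$, then $\JJ(\kappa\rho)$ has one in non-negative integer powers of $1/\kappa$.
\end{lem}
\begin{proof}
Let $v_a:=e^{-a\rho/2}$. Since $e^{-a\av\rho}\leq\av{v_a}^2$, we have $J_s(a\rho)\geq Q_s(v_a)$. Substituting $a=s\kappa$ and using Lemma \ref{lem:quad} i), we get
\begin{equation}\label{eq:JE}
\JJ(\kappa\rho)\geq c\int_0^\kappa E_{a/\kappa}(v_a)\,\frac{\dd a}a.
\end{equation}
Let $I(\kappa):=\int_1^\kappa\|v_a\|_2^2\,\frac{\dd a}a$. The pointwise inequality $\log_+\frac1{\rho+1/\kappa}\leq e\int_1^\kappa e^{-a\rho}\frac{\dd a}a$ shows that
\begin{equation}\label{eq:I}
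\int|\log(\rho+\kappa^{-1})|\,\dd x\lesssim1+I(\kappa).
\end{equation}
We claim that for every $\Lambda>1$ there is $C_\Lambda$ such that
\begin{equation}\label{eq:abs}
\int_0^\kappa E_{a/\kappa}(v_a)\,\frac{\dd a}a\geq\frac\Lambda2I(\kappa)-C_\Lambda\quad\text{ for all }\kappa\geq1.
\end{equation}
Note that for fixed $a_1$ and $s_1$, the intervals $[1,a_1]$ and $[s_1\kappa,\kappa]$ contribute a bounded amount to $I(\kappa)$. Let $Z:=\{\rho=0\}$, and denote area by $|\cdot|$.
\smallskip

\noindent\textsc{Case 1}: $|Z|>0$. Since $|Z|<|\Sigma|$, we have $\mathbf 1_Z\notin H^1$, so $E_{s_1}(\mathbf 1_Z)>\Lambda|\Sigma|$ for some $s_1$. As $v_a\to\mathbf 1_Z$ in $L^2$, we get $E_s(v_a)\geq\Lambda\|v_a\|_2^2$ for $s\leq s_1$ and all large $a$. This proves \eqref{eq:abs}.
\smallskip

\noindent\textsc{Case 2}: $|Z|=0$. For $s\leq1/\Lambda$, separating the finitely many $\omega_j<\Lambda$ gives
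\[
E_s(v_a)\geq\Lambda\big(\|v_a\|_2^2-C_\Lambda\|v_a\|_1^2\big).
\]
Now $\|v_a\|_1=\|v_{a/2}\|_2^2\to0$, so $C_\Lambda\|v_a\|_1^2\leq\frac12\|v_{a/2}\|_2^2$ for large $a$. Integrating against $\dd a/a$ proves \eqref{eq:abs}.
\smallskip

Taking $\Lambda$ large and combining \eqref{eq:Jlog} with \eqref{eq:JE}--\eqref{eq:abs}, we obtain
\[
0\leq\tfrac12\JJ(\kappa\rho)\leq(c_0-\chi/6)\log\kappa+C.
\]
Hence $c_0\geq\chi/6$. If equality holds, then $\JJ(\kappa\rho)$ and $I(\kappa)$ are bounded. By \eqref{eq:I}, $\rho>0$ a.e.\ and $\varphi\in L^1$. By \eqref{eq:JE} and monotone convergence, $\int_0^\infty\|\nabla v_a\|_2^2\frac{\dd a}a<\infty$. Each truncation of $\varphi$ is a Lipschitz function of $v_a$, so it lies in $H^1$. Since $\int_0^\infty(\frac{a\rho}2)^2e^{-a\rho}\frac{\dd a}a=\frac14$, the chain rule bounds the Dirichlet energy of the truncations by $4\int_0^\infty\|\nabla v_a\|_2^2\frac{\dd a}a$. Thus $\varphi\in H^1$.

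By Trudinger's inequality, all real powers of $\rho$ are now integrable. Jensen's inequality then gives $\LL(\kappa\rho)\lesssim\kappa^{-N}\int\rho^{-N}$ for every $N\geq1$. The remaining assertions follow from \eqref{eq:dec}, \eqref{eq:l2} and \eqref{eq:Wexp}, since the terms in $\kappa\log\kappa$, $\kappa$ and $\log\kappa$ cancel.
\end{proof}

The next estimate is the core of the paper. It does not use any spectral information.

\begin{lem}\label{lem:key}
Let $\varphi\in H^1$, $\rho=e^\varphi$ and $F(v):=(1+v)^{-2}$. There is $s_0\in(0,1)$ such that, for all $s\leq s_0$ and $a>0$, the function $u:=(1+a\rho)^{-1}$ satisfies
\[
cT_s(u)-Cs\|u\|_2^2\leq\frac1{8\pi}\|\nabla u\|_2^2-J^F_s(a\rho)\leq CT_s(u)+Cs\|u\|_2^2.
\]
\end{lem}
\begin{proof}
We will show that for every small $\varepsilon>0$ there are $s_\varepsilon$ and $C_\varepsilon$, independent of $a$, such that
\begin{equation}\label{eq:goal}
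|J^F_s(a\rho)-3Q_s(u)|\lesssim\varepsilon T_s(u)+C_\varepsilon s\|\nabla u\|_2^2\quad\text{ for }s\leq s_\varepsilon.
\end{equation}
Here and below the implicit constants do not depend on $\varepsilon$. To deduce the lemma, fix $\varepsilon$ small and apply Lemma \ref{lem:quad} iii). Then use, with $\varepsilon'$ small, the inequality
\[
s\|\nabla u\|_2^2\leq\varepsilon'T_s(u)+\frac s{\varepsilon'}\|u\|_2^2\qquad(s\leq\varepsilon'),
\]
which is checked on each Fourier mode.
\smallskip

\noindent\textsc{Step 1: $u$ is locally almost constant.} Choose $s_\varepsilon$ so that $\int m_x|\nabla\varphi|^2\leq\varepsilon^2$ for all $x$ and $s\leq s_\varepsilon$. Put $\bar u:=\heat_su$, fix $x$, and let $\eta:=u/\bar u(x)-1$. The function $f:=-\log u$ satisfies $|\nabla f|\leq|\nabla\varphi|$. From \eqref{eq:sob} and $|e^y-1|\leq|y|e^{|y|}$ we get $\|ue^{f_x}-1\|_{q,x}\lesssim\varepsilon$. By \eqref{eq:dens}, it follows that $\bar u(x)e^{f_x}=1+O(\varepsilon)$. Therefore, for every $q$,
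\begin{equation}\label{eq:small}
\|\eta\|_{q,x}\lesssim\varepsilon,\qquad\|(1+\eta)^{-1}\|_{q,x}\lesssim1.
\end{equation}
In particular $\heat_s(u^2)\lesssim\bar u^2$. Since $|\nabla u|\leq u|\nabla\varphi|$, we obtain
\begin{equation}\label{eq:BE}
|\nabla\bar u|^2\lesssim(\heat_s|\nabla u|)^2\lesssim\bar u^2\,\heat_s(|\nabla\varphi|^2).
\end{equation}
As $sp_s(x,\cdot)\lesssim m_x$, the quantity $S(x):=\sqrt s\,|\nabla\bar u(x)|/\bar u(x)$ satisfies $S(x)\lesssim\varepsilon$.
\smallskip

\noindent\textsc{Step 2: affine approximation.} Write $\eta=\eta_1+\eta_2$, where $\eta_1(y):=\nabla\bar u(x)\cdot\exp_x^{-1}(y)/\bar u(x)$ is defined for a.e.\ $y$ by means of the minimizing geodesic. Then $\|\eta_1\|_{q,x}\lesssim S(x)$, so $\|\eta_2\|_{q,x}\lesssim\varepsilon$. We claim that also
\begin{equation}\label{eq:eta2}
\bar u(x)^2\|\eta_2\|_{q,x}^2\lesssim R(x):=\int m_x\Big(|\nabla(u-\bar u)|^2+\frac{|u-\bar u|^2}s+\sum_{k=2}^4s^{k-1}|\nabla^k\bar u|^2\Big).
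\end{equation}
Indeed, $\bar u(x)\eta_2$ is the sum of $u-\bar u$ and of the first-order Taylor remainder of $\bar u$ at $x$. The first summand is controlled by \eqref{eq:sob}. For the second, the embedding $H^2\subset L^\infty$ on $B(z,\sqrt s)$ gives $s^2|\nabla^2\bar u(z)|^2\lesssim e^{d(x,z)/\sqrt s}R(x)$. So the Taylor remainder at distance $d$ is $O(s^{-1}d^2e^{d/\sqrt s}R(x)^{1/2})$, which proves \eqref{eq:eta2}.

By elliptic regularity and the spectral gap, $\|\nabla^k\bar u\|_2^2\lesssim\sum_j\omega_j^ke^{-2s\omega_j}|\hat u_j|^2$. Since $\int m_x(y)\,\dd x\lesssim s$, a comparison of Fourier multipliers yields
\begin{equation}\label{eq:RT}
s\|\nabla^2\bar u\|_2^2+\frac1s\int R(x)\,\dd x\lesssim T_s(u).
\end{equation}

\noindent\textsc{Step 3: expansion of the gap.} On a loop based at $x$, the integrand of $J^F_s(a\rho)$ is
\[
\av{u^2}-\av{u^{-1}}^{-2}=\bar u(x)^2\,\Phi(\eta),\qquad\Phi(\eta):=\av{(1+\eta)^2}-\av{(1+\eta)^{-1}}^{-2}.
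\]
Let $M:=\av{\eta^4}+\av{\eta^4/(1+\eta)}$. Then
\begin{equation}\label{eq:taylor}
\Phi(\eta)=3\big(\av{\eta^2}-\av\eta^2\big)+\Pi(\eta)+O(M),
\end{equation}
where $\Pi$ is a fixed linear combination of $\av{\eta^3}$, $\av{\eta^2}\av\eta$ and $\av\eta^3$. When $M$ is small, this follows from $(1+\eta)^{-1}=1-\eta+\eta^2-\eta^3+\eta^4/(1+\eta)$ and Taylor's formula. Otherwise all the terms are $O(M)$, because $0\leq\Phi(\eta)\leq\av{(1+\eta)^2}$. The first term in \eqref{eq:taylor}, multiplied by $\bar u(x)^2$, is the integrand of $3Q_s(u)$.

We integrate the other terms against $s\,\PP_{s,x}$, and we omit $x$ from $S$, $R$ and $\bar u$. By \eqref{eq:dens}, \eqref{eq:small}, Step 2 and H\"older's inequality,
\begin{align*}
s\int M\,\dd\PP_{s,x}&\lesssim\|\eta\|_{16,x}^4\lesssim S^4+\varepsilon^2R/\bar u^2,\\
s\int|\Pi(\eta)-\Pi(\eta_1)|\,\dd\PP_{s,x}&\lesssim\|\eta_2\|_{6,x}\big(S^2+\|\eta_2\|_{6,x}^2\big)\lesssim S^2R^{1/2}/\bar u+\varepsilon R/\bar u^2.
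\end{align*}
Since $g_0$ has constant curvature, the geodesic symmetry at $x$ is an isometry of $B(x,r_0)$. It preserves $\PP_{s,x}$ on the loops contained in this ball, and it changes the sign of $\Pi(\eta_1)$. Only the remaining loops contribute, whence
\[
\Big|s\int\Pi(\eta_1)\,\dd\PP_{s,x}\Big|\lesssim S^3s^{-3/2}e^{-c/s}\lesssim sS^2.
\]
Multiply these estimates by $\bar u^2/s$, integrate in $x$, and use \eqref{eq:RT} and Young's inequality. We get
\begin{equation}\label{eq:almost}
|J^F_s(a\rho)-3Q_s(u)|\lesssim\varepsilon T_s(u)+\frac s\varepsilon X+s\|\nabla u\|_2^2,\qquad X:=\int\frac{|\nabla\bar u|^4}{\bar u^2}\,\dd x.
\end{equation}

\noindent\textsc{Step 4: the quartic term.} The family $\{\heat_s(|\nabla\varphi|^2):0\leq s\leq1\}$ is compact in $L^1$. By \eqref{eq:BE} there is a radius $r$, depending on $\varepsilon$ but not on $s$ or $a$, such that $\int_B|\nabla\bar u|^2/\bar u^2\leq\varepsilon^2$ for every ball $B$ of radius $2r$. Let $\zeta$ be a cut-off function in $B$ that equals $1$ on the concentric ball $B'$ of radius $r$. Apply the Sobolev inequality $\|h\|_2\lesssim\|\nabla h\|_1$ to $h=\zeta|\nabla\bar u|^2/\bar u$, and then the Cauchy--Schwarz inequality:
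\[
\int_{B'}\frac{|\nabla\bar u|^4}{\bar u^2}\lesssim\int_B\frac{|\nabla\bar u|^2}{\bar u^2}\ \int_B\Big(|\nabla^2\bar u|^2+\frac{|\nabla\bar u|^4}{\bar u^2}+\frac{|\nabla\bar u|^2}{r^2}\Big).
\]
Summing over a cover with bounded overlap gives $X\lesssim\varepsilon^2(\|\nabla^2\bar u\|_2^2+X)+C_\varepsilon\|\nabla u\|_2^2$. Since $\bar u$ is smooth and positive, $X$ is finite and can be absorbed. By \eqref{eq:RT} we conclude that $sX\lesssim\varepsilon^2T_s(u)+C_\varepsilon s\|\nabla u\|_2^2$. Together with \eqref{eq:almost}, this proves \eqref{eq:goal}.
\end{proof}

\begin{lem}\label{lem:H2}
If $c_0=\chi/6$ and $\delta=1$, then $\varphi\in H^2\cap C^{1/2}$.
\end{lem}
\begin{proof}
For $\kappa\leq1$ we have
\[
0\leq\JJ(\kappa\rho)\leq\int\!\!\int_0^1p_s(x,x)\big(e^{-s\rho}-1+s\rho\big)\,\frac{\dd s}s\,\dd x<\infty.
\]
Hence \eqref{eq:Jexp} gives $|\JJ(\kappa\rho)-j_0|\lesssim1/\kappa$ for all $\kappa>0$. Since $F(v)=\int_0^\infty ye^{-y}e^{-yv}\,\dd y$, it follows that
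\[
\int_0^1J^F_s(s\kappa\rho)\,\frac{\dd s}s=\int_0^\infty ye^{-y}\JJ(y\kappa\rho)\,\dd y=j_0+O(\kappa^{-1}).
\]
The range $s\in[s_0,1]$ contributes $O(\kappa^{-2}\int\rho^{-2})$. Substituting $a=s\kappa$, we get
\begin{equation}\label{eq:JF}
\int_0^{s_0\kappa}J^F_{a/\kappa}(a\rho)\,\frac{\dd a}a=j_0+O(\kappa^{-1})\quad\text{ for }\kappa\geq1.
\end{equation}
Let $u_a:=(1+a\rho)^{-1}$. Direct integration gives
\[
\int_0^\infty\|\nabla u_a\|_2^2\,\frac{\dd a}a=\frac16\|\nabla\varphi\|_2^2,\qquad\int_0^\infty\|u_a\|_2^2\,\dd a=\int\rho^{-1}\,\dd x<\infty.
\]
Since $T_s(u)\leq\|\nabla u\|_2^2$, dominated convergence shows that
\[
\mathcal T(\kappa):=\int_0^{s_0\kappa}T_{a/\kappa}(u_a)\,\frac{\dd a}a\to0\quad\text{ as }\kappa\to\infty.
\]
Now integrate the inequalities of Lemma \ref{lem:key}, with $s=a/\kappa$, against $\dd a/a$ on $(0,s_0\kappa)$. Letting $\kappa\to\infty$ and using \eqref{eq:JF}, we first find $j_0=\frac1{48\pi}\|\nabla\varphi\|_2^2$. The lower bound then gives
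\[
c\,\mathcal T(\kappa)\leq\frac1{8\pi}\int_0^{s_0\kappa}\|\nabla u_a\|_2^2\,\frac{\dd a}a-j_0+\frac C\kappa\leq\frac C\kappa.
\]
As $\frac\kappa aT_{a/\kappa}(u_a)$ increases to $\|\Delta u_a\|_2^2$, monotone convergence yields
\begin{equation}\label{eq:H2}
\int_0^\infty\|\Delta u_a\|_2^2\,\dd a<\infty.
\end{equation}

For smooth $u>0$, an integration by parts gives
\[
\int\frac{|\nabla u|^4}{u^2}=\int\frac{{\rm div}(|\nabla u|^2\nabla u)}u\lesssim\Big(\int\frac{|\nabla u|^4}{u^2}\Big)^{1/2}\|\nabla^2u\|_2.
\]
Thus $\int|\nabla u|^4/u^2\lesssim\|\Delta u\|_2^2$. Applying this to $\heat_su$ and using Fatou's lemma extends it to every positive $u\in H^2$. Since $|\nabla u_a|^4/u_a^2=(a\rho)^4(1+a\rho)^{-6}|\nabla\varphi|^4$, we deduce from \eqref{eq:H2} that $\int\rho^{-1}|\nabla\varphi|^4<\infty$. This means that $\rho^{-1/4}\in W^{1,4}\subset C^{1/2}$.

If $\rho^{-1/4}$ vanished at a point $x_0$, then $\rho\geq c\,d(x_0,\cdot)^{-2}$ would not be integrable. Therefore $\varphi\in C^{1/2}$. Finally, by \eqref{eq:H2} some $u_a$ lies in $H^2$, and it takes values in a compact subset of $(0,1)$. Hence $\varphi\in H^2$.
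\end{proof}

For the bootstrap we need the semiclassical heat kernel expansion, with an explicit dependence on the scale at which the potential varies.

\begin{lem}\label{lem:WK}
Let $N\geq1$ and $r\leq1$. Let $f$ be smooth, with $f\geq c_1>0$ and $\|\nabla^kf\|_\infty\leq C_kr^{-k}$ for all $k\geq1$. For every $a>0$ and $x\in\Sigma$ there is a polynomial $P$ of degree less than $N$ such that
\[
\Big|s\int e^{-a\av f}\,\dd\PP_{s,x}-P(s)\Big|\leq Ce^{-c_1a/2}(s/r^2)^N\quad\text{ for }0<s\leq r^2.
\]
The constant $C$ depends only on $g_0$, $N$, $c_1$ and the $C_k$.
\end{lem}
\begin{proof}
Put $q:=f-f(x)$, so that $|q|\lesssim d(x,\cdot)/r$. Taylor's formula gives
\[
e^{-a\av f}=e^{-af(x)}\sum_{k<2N}\frac{(-a\av q)^k}{k!}+O\big(a^{2N}e^{-c_1a}(\diam\gamma/r)^{2N}\big).
\]
Let $\xi$ be normal coordinates at $x$, multiplied by a fixed radial cut-off function. Then
\[
q=\sum_{1\leq|\beta|<2N}q_\beta\xi^\beta+O\big((d(x,\cdot)/r)^{2N}\big),\qquad|q_\beta|\lesssim r^{-|\beta|}.
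\]
Powers of $a$ are absorbed by $e^{-c_1a/2}$, and $s\int(\diam\gamma)^m\dd\PP_{s,x}\lesssim s^{m/2}$. So, up to an error of the required size, we are left with finitely many moments
\[
M(s)=s\int\prod_{i=1}^k\av{\xi^{\beta_i}}\,\dd\PP_{s,x},\qquad m:=\sum_i|\beta_i|<2N,
\]
with coefficients that are independent of $s$ and of size $O(e^{-c_1a/2}r^{-m})$.

Now $s^{k-1}M(s)$ is the derivative $\partial_{z_1}\cdots\partial_{z_k}$, at $z=0$, of the heat kernel of $\Delta+\sum_iz_i\xi^{\beta_i}$ at $(x,x)$. By Cauchy's formula it has a complete expansion in integer powers of $s$, uniformly in $x$. Being bounded, $M(s)$ is therefore a polynomial of degree less than $N$ plus $O(s^N)$. Since $r^{-m}s^N\leq(s/r^2)^N$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:boot}
Let $\rho>0$ belong to $C^{1/2}\cap H^\sigma$, with $\sigma\geq2$. If $\JJ(\kappa\rho)$ has a complete expansion in non-negative integer powers of $1/\kappa$, then $\rho\in H^{\sigma+1/16}$.
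\end{lem}
\begin{proof}
Define $\varepsilon\in(0,1)$ by $(1-\varepsilon)(\sigma+\frac14)=\sigma+\frac18$, and fix an integer $N\geq(\sigma+1)/\varepsilon$. The difference operator
\[
\DD h(s):=\sum_{j=0}^N(-1)^j\binom Njh\big((j+1)s\big)
\]
annihilates polynomials of degree less than $N$. It maps $e^{-sy}$ to $\psi(sy)$, where $\psi(z):=e^{-z}(1-e^{-z})^N$. Put
\[
Y_a(s):=sJ_s(a\rho)=s\int p_s(x,x)e^{-a\rho}\,\dd x-s\int e^{-a\av\rho}\,\dd\PP_s.
\]
We claim that, for all small $s$ and all $a>0$,
\begin{equation}\label{eq:claim}
-\DD Y_a(s)\geq c\,a^2e^{-Ca}\|\psi(-s\Delta)\rho\|_2^2-Ce^{-ca}s^{\sigma+1/8}.
\end{equation}
We call a quantity \emph{negligible} if it is $O(e^{-ca}s^{\sigma+1/8})$. The first term of $Y_a$ has a complete expansion in $s$, so its contribution to $\DD Y_a$ is negligible.

Let $r^2:=s^{1-\varepsilon}$ and split $\rho=f+w$, where $w:=(1-\heat_{r^2})^N\rho$. We keep this splitting fixed for the $N+1$ times $s'=(j+1)s$. By \eqref{eq:gauss} and the spectral theorem,
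\[
\|w\|_\infty\lesssim r^{1/2},\qquad\|w\|_2^2\lesssim r^{2\sigma},\qquad\|\nabla^kf\|_\infty\lesssim r^{-k}.
\]
For small $s$ we have $f\geq\frac12\min\rho$ and $s'\leq r^2$. Moreover $r^{1/2}\|w\|_2^2\lesssim s^{\sigma+1/8}$ and $(s/r^2)^N\leq s^{\sigma+1}$.

Let $\tilde w:=e^{-a\rho/2}w$. By Taylor's formula and the H\"older continuity of $\rho$,
\[
e^{-a\av\rho}=e^{-a\av f}\big(1-a\av w\big)+\frac{a^2}2\av{\tilde w}^2+O\Big(e^{-ca}\big(r^{1/2}+(\diam\gamma)^{1/2}\big)\av{w^2}\Big).
\]
We integrate this identity against $s'\PP_{s'}$ and apply $\DD$. By rotation invariance, the error term gives $O(e^{-ca}r^{1/2}\|w\|_2^2)$, which is negligible. For the same reason, the integral of the first term is
\[
\int\big(1-aw(x)\big)\Big(s'\int e^{-a\av f}\,\dd\PP_{s',x}\Big)\dd x,
\]
whose image under $\DD$ is negligible by Lemma \ref{lem:WK}. By Lemma \ref{lem:quad} ii), the quadratic term gives, up to a negligible error,
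\[
\frac{a^2}{8\pi}\int_0^1\big(\tilde w,\psi(-\theta(1-\theta)s\Delta)\tilde w\big)\,\dd\theta\geq c\,a^2\|\psi(-s\Delta)\tilde w\|_2^2.
\]
Here we used that $\psi\geq0$ and that $\psi(\theta(1-\theta)z)\geq c\,\psi(z)\geq c\,\psi(z)^2$ for $\theta\in[\frac14,\frac34]$.

The operator $\psi(-s\Delta)$ is a linear combination of the $\heat_{s'}$. By Schur's test, its commutator with $e^{-a\rho/2}$ has norm $O(e^{-ca}s^{1/4})$ on $L^2$. Hence
\[
\|\psi(-s\Delta)\tilde w\|_2^2\geq\tfrac12e^{-Ca}\|\psi(-s\Delta)w\|_2^2-Ce^{-ca}s^{1/2}\|w\|_2^2.
\]
Finally $\|\psi(-s\Delta)f\|_2\lesssim\sup_{\omega\geq0}(s\omega)^Ne^{-r^2\omega}\lesssim(s/r^2)^N$, so we may replace $w$ by $\rho$ in the first term. This proves \eqref{eq:claim}.

Since $0\leq Y_a(s)\lesssim a^2e^{-ca}$ for $s\leq1$, we have
\[
t\,\JJ(\rho/t)=\int_0^{1/t}Y_a(at)\,\frac{\dd a}{a^2},
\]
and the range $a\geq t^{-1/2}$ contributes $O(t^N)$. The same is true at the times $(j+1)t$. Applying $\DD$ in the variable $t$ and using the hypothesis, we obtain
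\[
\int_0^{t^{-1/2}}(\DD Y_a)(at)\,\frac{\dd a}{a^2}=O(t^N).
\]
On this range $s=at\leq t^{1/2}$ is small, so \eqref{eq:claim} applies. As $\int_0^\infty a^{\sigma+1/8-2}e^{-ca}\dd a<\infty$, we get
\[
\sum_{1/t\leq\omega_j\leq2/t}|\hat\rho_j|^2\lesssim\int_1^2\|\psi(-at\Delta)\rho\|_2^2\,\dd a\lesssim t^{\sigma+1/8}.
\]
Summing over dyadic $t$ gives $\sum_j\omega_j^{\sigma+1/16}|\hat\rho_j|^2<\infty$.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{main3}]
The inequality $c_0\geq\chi/6$ and item i) follow from Lemmas \ref{lem:ac} and \ref{lem:H1}. Item ii) is Lemma \ref{lem:H2}. Under the hypothesis of iii) we may take $\delta=1$, so $\rho=e^\varphi$ is positive and belongs to $C^{1/2}\cap H^2$. By Lemma \ref{lem:H1}, $\JJ(\kappa\rho)$ has a complete expansion. Iterating Lemma \ref{lem:boot}, we find that $\rho\in H^\sigma$ for every $\sigma$. Hence $\varphi$ is smooth.
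\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $\Sigma'$ is connected, $\lambda_1(\mu)>0$. By \eqref{eq:MS}, $\Theta_\mu$ has a complete expansion with $A={\rm Area}(\Sigma',g')$ and $c_0=\chi(\Sigma')/6$. Theorem \ref{main3} shows that $\chi(\Sigma')\geq\chi(\Sigma)$, and that $\mu$ is smooth if equality holds. Conversely, if $\mu$ is smooth, then \eqref{eq:MS} applies to both surfaces and gives $\chi(\Sigma')=\chi(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By the measurable Riemann mapping theorem \cite{AIM}, $g$ has isothermal charts, which are quasiconformal with respect to the original ones. Their transition maps are conformal or anticonformal, so they define a new smooth structure and a conformal class on $\Sigma$. Let $g_0$ be a metric of constant curvature in this class. Then $g=\rho g_0$ a.e.

Quasiconformal changes of variables preserve $H^1$, and the Dirichlet integrals of $g$ and $g_0$ coincide. By the higher integrability of quasiconformal Jacobians \cite{AIM}, $\rho\in L^p$ for some $p>1$. Thus $\mu=\rho\,\dd x$ has finite entropy, and $H^1\subset L^2(\mu)$. By the density of $C^\infty$ in $H^1$, the eigenvalues of $g$ are the $\lambda_k(\mu)$. Theorem \ref{main1} now gives $\chi(\Sigma')=\chi(\Sigma)$ and shows that $\rho$ is smooth and positive.
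\end{proof}

\begin{rem}\label{rem:sharp}
Two examples show the role of the hypotheses of Theorem \ref{main3}.

a) Let $\Sigma=\mathbb R^2/(2\pi\mathbb Z)^2$, and let $\mu$ be the length measure of a horizontal circle. Separation of variables gives the eigenvalues $2|k|\tanh(\pi|k|)$, $k\in\mathbb Z$. So $\Theta_\mu(t)-\coth t$ is an entire function vanishing at $0$. Hence $\Theta_\mu$ has a complete expansion with $c_0=0=\chi/6$, although $\mu$ is singular. Here $A=4\pi$, while $\mu(\Sigma)=2\pi$.

b) A flat surface with cone angles $2\pi\beta_i$ has $\chi=\sum_i(1-\beta_i)$, and its area measure has finite entropy. Its heat trace is $\frac A{4\pi t}+\frac1{12}\sum_i(\beta_i^{-1}-\beta_i)+O(e^{-c/t})$, see \cite{Che}. It therefore has a complete expansion, with
\[
c_0-\frac\chi6=\frac1{12}\sum_i\frac{(1-\beta_i)^2}{\beta_i}>0.
\]
In genus two there is such a surface with two cone points and $\beta_{1,2}=2\pm\sqrt3$ \cite{Tro}. Its heat trace has the same expansion as that of a flat torus of equal area.
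\end{rem}

\end{document}
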